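# Random cliques to all orders, and the number of clique factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Riordan found the leading correction to independence in the distribution of the set of $r$-cliques of $G(n,p)$. We prove an expansion to every order, for arbitrary set systems. It determines the probability of a typical clique set up to a factor $1+O(n^{-A})$, for any $A$, whenever $p\le n^{-2/(r+1)-\varepsilon}$. Previously an asymptotic formula was known only for $p=o(n^{-2/r})$ at best. We also prove their conjecture on the number of $K_r$-factors in $G(n,p)$, with the sharp constant.

## 1. Introduction

Fix $r\ge3$ and put
$$s=\binom r2,\qquad N=\binom nr,\qquad \pi=p^s,\qquad \mu=N\pi,\qquad \mu_{r+1}=\binom n{r+1}p^{\binom{r+1}2}.$$
Let $\mathbf H$ be the $r$-uniform hypergraph of $r$-cliques of $G(n,p)$, and let $P(H)=\Pr(\mathbf H=H)$. Let $t(H)$ be $s\,e(H)$ minus the number of pairs covered by edges of $H$, and let
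$$\Lambda=\frac N2\sum_{t=2}^{r-1}\binom rt\binom{n-r}{r-t}\pi^2\Big(p^{-\binom t2}-1\Big).$$
"Whp" means with probability tending to 1.

### Previous results

Morris and Riordan [MR, Theorem 1.1] proved the following for $r\ge5$, $\mu\to\infty$ and $p\le n^{-2/r+\gamma}$, where $\gamma=\gamma(r)>0$ is small. Whp $H=\mathbf H$ satisfies
$$P(H)=\pi^{e(H)}(1-\pi)^{N-e(H)}p^{-t(H)}\exp\big(-\Lambda+O(\omega\mu_{r+1}+n^{-\gamma})\big),\tag{1}$$
where $\omega\to\infty$ arbitrarily slowly. This is an asymptotic formula only when $p=o(n^{-2/r})$. Their versions for $r=3$ and $r=4$ are asymptotic when $p=o(n^{-5/7})$ and $p=o(n^{-1/2})$. These results come from general theorems for symmetric set systems that account for overlapping *pairs*.

Expansions to all orders were known for the single outcome $H=\emptyset$, by Stark and Wormald [SW] and Mousset, Noever, Panagiotou and Samotij [MNPS].

Let $M(H)$ be the number of perfect matchings of $H$, so $M(\mathbf H)$ counts the $K_r$-factors of $G(n,p)$. For $r\mid n$, the uniform random hypergraph $H_r(n,m)$ has on average
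$$\Sigma(n,m)=\frac{n!}{r!^{n/r}(n/r)!}\,\frac{(m)_{n/r}}{(N)_{n/r}}$$
perfect matchings. Building on Johansson, Kahn and Vu [JKV], Kahn [K1, K2] determined their typical number up to a factor $e^{o(n)}$, including at the hitting time. Morris and Riordan [MR, Theorem 1.2] proved that whp $M(\mathbf H)=e^{o(n/\log n)}\Sigma(n,m)$, where $m=\lfloor\mu\rfloor$, if $p=n^{-2/r+o(1)}$ is at least $1+\varepsilon$ times the threshold. They conjectured [MR, Conjecture 1.3] that the correction is $e^{-\Theta(n^3/m^2)}$ whenever a factor exists, for all $p\le n^{-2/r+o(1)}$. I know of no later improvement of these results.

### New results

Let $E_1,\dots,E_N$ be arbitrary nonempty subsets of a finite set $X$. Let $X_p$ be the $p$-random subset of $X$, and put $I=\{j:E_j\subset X_p\}$ and $P(Y)=\Pr(I=Y)$. Write $E_C=\bigcup_{j\in C}E_j$.

Distinct indices $i,j$ are *adjacent* if $E_i\cap E_j\ne\emptyset$. A *cluster* is a nonempty connected set of indices. Let $\mathcal C_k$ be the set of clusters of size $k$, and let $\Delta_k=\sum_{C\in\mathcal C_k}p^{|E_C|}$. When $P(Y)>0$, define
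$$Z_B=\Pr(I\cap B=Y\cap B\mid Y\cap B\subset I),\qquad \Phi_Y(C)=\sum_{B\subset C}(-1)^{|C\setminus B|}\log Z_B,$$
$$P_k(Y)=p^{|E_Y|}\prod_{C\in\mathcal C_1\cup\dots\cup\mathcal C_k}e^{\Phi_Y(C)}.$$
Each factor $e^{\Phi_Y(C)}$ is an explicit rational function of $p$. It depends only on the sets indexed by $C$ and on $Y\cap C$.

**Theorem 1.** *Let $k\ge1$ and $0<p\le1-\varepsilon$. There is a constant $c$, depending only on $k$ and $\varepsilon$, such that every $Y$ with $P(Y)>0$ satisfies*
$$\Big|\log\frac{P(Y)}{P_k(Y)}\Big|\le c\sum_{C\in\mathcal C_{k+1}\cup\mathcal C_{k+2}}p^{|E_C\setminus E_Y|}.$$
*If all $|E_j|\le s$, then*
$$\mathbb E\Big|\log\frac{P(I)}{P_k(I)}\Big|\le c\,2^{s(k+2)}(\Delta_{k+1}+\Delta_{k+2}).$$

No symmetry, uniformity or sparsity is assumed. The general theorems of [MR] correspond to the orders $k=1,2$.

For cliques, $P_1(H)=\pi^{e(H)}(1-\pi)^{N-e(H)}p^{-t(H)}$. Moreover $\log (P_k(H)/P_1(H))$ is a linear combination of boundedly many counts of bounded-size configurations in $H$.

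**Theorem 2.**

**(a)** *For $r\ge3$ and $\varepsilon,A>0$ there is $k$ such that the following holds. If $p\le n^{-2/(r+1)-\varepsilon}$, then with probability $1-O(n^{-A})$,*
$$P(\mathbf H)=\big(1+O(n^{-A})\big)P_k(\mathbf H).$$

**(b)** *Let $r\ge5$ and $p=o(n^{-\alpha})$, where $\alpha=\frac{3r-4}{3s-2}\in\big(\frac2{r+1},\frac2r\big)$. Let $b(H)$ count the $(r+1)$-sets containing exactly two edges of $H$. Then whp*
$$P(\mathbf H)=(1+o(1))\,P_1(\mathbf H)\,(1-p)^{b(\mathbf H)}\exp\Big(-\Lambda+\Big(\tbinom{r+1}2-1\Big)\mu_{r+1}\Big).$$

**(c)** *If in (b) also $p\mu_{r+1}\to0$, then whp*
$$P(\mathbf H)=(1+o(1))\,P_1(\mathbf H)\,e^{-\Lambda-\mu_{r+1}}.$$

Part (c) applies when $p\le n^{-2/r+\gamma}$ with $\gamma$ small, so the error term in (1) is exactly $-\mu_{r+1}+o(1)$. The exponent in (a) is the natural limit of the expansion: when $p=\Theta(n^{-2/(r+1)})$, every $\Delta_k$ has order $n^2p$.

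**Theorem 3.** *For $r\ge3$ there is $\gamma>0$ such that the following holds for $r\mid n$. Let $H$ be one of:*

1. *$H_r(n,m)$, with $m\le n^{1+\gamma}$;*
2. *the random $r$-uniform hypergraph process stopped when its last isolated vertex disappears, with $m=e(H)$;*
3. *the clique hypergraph $\mathbf H$, with $m=\lfloor\mu\rfloor\le n^{1+\gamma}$.*

*Then whp either $H$ has an isolated vertex, or*
$$M(H)=\Sigma(n,m)\exp\Big(-(1+o(1))\frac{n^3}{4r^2m^2}\Big).$$

Case 3 proves Conjecture 1.3 of [MR], including in the critical window. Cases 1 and 2 prove the hypergraph versions conjectured there. We do not treat the hitting-time version for the *graph* process, or the application in [MR] to cliques of growing size.

## 2. Proof of Theorem 1

The Möbius form of a cluster expansion is classical. The use of telescoping and Harris's inequality goes back to Boppana and Spencer [BS]. Our argument combines an exact formula for the remainder with a bound that is uniform over all conditionings.

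Fix $Y$ and put $R=E_Y$. Since $P(Y)>0$, no $E_j$ with $j\notin Y$ lies in $R$. Let $\mathcal A_D$ be the decreasing event that $X_p\cup E_{Y\cap D}$ contains no $E_j$ with $j\in D\setminus Y$. Then $Z_D=\Pr(\mathcal A_D)>0$ and $P(Y)=p^{|R|}Z_{[N]}$.

For disjoint $C\ne\emptyset$ and $D$, put
$$\Phi(C\mid D)=\sum_{B\subset C}(-1)^{|C\setminus B|}\log Z_{D\cup B}.$$
For $j\notin C\cup D$, the definition gives
$$\Phi(C\mid D\cup\{j\})-\Phi(C\mid D)=\Phi(C\cup\{j\}\mid D).\tag{2}$$
If $D$ contains no neighbour of $C$, then $Z_{D\cup B}=Z_DZ_B$ for $B\subset C$, and so $\Phi(C\mid D)=\Phi_Y(C)$.

**Lemma 4.** *There are sets $D_C$, disjoint from $C$, such that*
$$\log Z_{[N]}=\sum_{C\in\mathcal C_1\cup\dots\cup\mathcal C_k}\Phi_Y(C)+\sum_{C\in\mathcal C_{k+1}}\Phi(C\mid D_C).$$

*Proof.* Let $C$ be a cluster with $|C|\le k+1$. We claim that $\Phi(C\mid D)$ is a sum with one term for each cluster $C'$ satisfying $C\subset C'\subset C\cup D$ and $|C'|\le k+1$. The term is $\Phi_Y(C')$ if $|C'|\le k$, and has the form $\Phi(C'\mid D')$ otherwise.

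This is trivial if $|C|=k+1$, and we use downward induction on $|C|$. Let $j_1,\dots,j_t$ be the neighbours of $C$ in $D$. Put $C_i=C\cup\{j_i\}$ and $D_i=D\setminus\{j_1,\dots,j_i\}$. By (2),
$$\Phi(C\mid D)=\Phi_Y(C)+\sum_{i=1}^t\Phi(C_i\mid D_i).$$
Each cluster $C'$ with $C\subsetneq C'\subset C\cup D$ satisfies $C_i\subset C'\subset C_i\cup D_i$ for exactly one $i$. The claim follows.

Now apply the claim to each term of $\log Z_{[N]}=\sum_j\Phi(\{j\}\mid[j-1])$. ∎

**Lemma 5.** *With implied constants depending only on $|C|$ and $\varepsilon$:*

- *if $C\not\subset Y$, then $\Phi(C\mid D)=O\big(p^{|E_C\setminus R|}\big)$;*
- *if $C\subset Y$, then $\Phi(C\mid D)=O\big(\sum_i p^{|E_i\setminus R|}\big)$, summed over the neighbours $i$ of $C$ in $D\setminus Y$.*

*Proof.* Suppose $C\not\subset Y$. Partition the nonempty set $E_C\setminus R$ into atoms $a_1,\dots,a_t$, according to membership in the sets $E_j$ with $j\in C$. Thus $t<2^{|C|}$. Let $\chi_i$ be the indicator of $a_i\subset X_p$. For $z\in[0,1]^t$ put
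$$F_B(z)=\mathbb E\Big[\mathbf 1_{\mathcal A_{D\cup B}}\prod_{i=1}^t(1-\chi_i+z_i\chi_i)\Big],\qquad F=\sum_{B\subset C}(-1)^{|C\setminus B|}\log F_B.$$
Harris's inequality gives, for $S\subset[t]$,
$$F_B(z)\ge F_B(0)\ge\varepsilon^tZ_{D\cup B},\qquad 0\le\partial_SF_B(z)\le Z_{D\cup B}\prod_{i\in S}p^{|a_i|}.$$
The derivative $\partial_{[t]}\log F_B$ is a fixed linear combination of the products $\prod_{S\in\mathcal P}(\partial_SF_B/F_B)$, over partitions $\mathcal P$ of $[t]$. Hence $\partial_{[t]}F=O(p^{|E_C\setminus R|})$.

Given $i$, choose $j\in C$ with $a_i\subset E_j$. Then $j\notin Y$, and on $\{\chi_i=0\}$ the events $\mathcal A_{D\cup B}$ and $\mathcal A_{D\cup B\cup\{j\}}$ coincide. So the terms of $F$ cancel in pairs whenever $z_i=0$. Therefore
$$\Phi(C\mid D)=F(1,\dots,1)=\int_{[0,1]^t}\partial_{[t]}F,$$
which proves the first bound.

Now let $B\subset C\subset Y$. Then $\mathcal A_{D\cup B}\subset\mathcal A_D$. Conversely, $\mathcal A_{D\cup B}$ holds if $\mathcal A_D$ holds and $E_i\setminus R\not\subset X_p$ for every neighbour $i$ of $C$ in $D\setminus Y$. By Harris's inequality,
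$$0\le\log Z_D-\log Z_{D\cup B}\le\varepsilon^{-1}\sum_ip^{|E_i\setminus R|}.$$
Taking the alternating sum over $B$ proves the second bound. ∎

The first assertion of Theorem 1 follows from the two lemmas. Indeed, in the second case of Lemma 5, the set $C\cup\{i\}$ is a $(k+2)$-cluster that determines $C$ and $i$, and $E_{C\cup\{i\}}\setminus R=E_i\setminus R$.

For the second assertion, $E_I\subset X_p$ gives
$$\mathbb E\,p^{|E_C\setminus E_I|}\le\mathbb E\,p^{|E_C\setminus X_p|}\le(2p)^{|E_C|}.$$
This proves Theorem 1. ∎

Taking $D=\emptyset$ in Lemma 5 also shows, for bounded $|C|$ and $s$, that
$$\mathbb E|\Phi_I(C)|=O\big(p^{|E_C|}\big).\tag{3}$$

## 3. Proof of Theorem 2

**(a)** Order the cliques of a cluster so that each after the first shares a graph edge with an earlier one. A clique with $j\le r-2$ new vertices adds at least $\binom r2-\binom{r-j}2\ge j(r+1)/2$ new graph edges. So a $k$-cluster with $v$ vertices and $e$ graph edges has $e\ge(v-2)(r+1)/2$, whence $n^vp^e\le n^{2-\varepsilon(v-2)}$.

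Since $v\ge k^{1/r}$, we have $\Delta_k=O(n^{-2A})$ for every sufficiently large fixed $k$. Theorem 1 and Markov's inequality give (a).

**(b)** Put $q=p^{r-1}$ and
$$\lambda=\max_{2\le t\le r-1}n^{r-t}p^{s-\binom t2}=\max\{n^{r-2}p^{s-1},\,nq\},$$
where the equality holds by log-convexity in $t$. Then $\Delta_2=O(\mu\lambda)$. In the range of (a) we have $\lambda=n^{-\Omega(1)}$, and hence $\operatorname{Var}e(\mathbf H)=O(\mu)$.

At $p=n^{-\alpha}$ the first term in the maximum is the larger, and $n^rp^s\lambda^2=1$. So our hypothesis gives $\mu\lambda^2\to0$, and hence also $\mu\lambda q\to0$. Take $k\ge r+1$ large enough for (a). We evaluate $\log(P_k/P_1)$ up to errors of expected absolute value $o(1)$.

*Clusters of size at least 3 on at least $r+2$ vertices.* Order the cliques as in (a). Clusters in which two cliques after the first bring new vertices have expected number $O(\mu\lambda^2)$.

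In any other such cluster, all cliques lie in the vertex set of the first two, which share $t\le r-2$ vertices. The third clique uses $a,a'\ge1$ vertices private to the first and second, with $a+a'\ge r-t$. It therefore adds $aa'\ge r-t-1$ graph edges. The expected number of these clusters is
$$O\big(n^{2r-t}p^{2s-\binom t2+r-t-1}\big).$$
By log-convexity it suffices to check the two extreme values of $t$. For $t=r-2$ the expression is $O(\mu\lambda^2)$. For $t=2$ its cube is $(n^{3r-4}p^{3s-2})^2n^2p^{3r-8}=o(1)$, since $3r-8\ge r+1$. By (3), all these clusters are negligible.

*Pairs.* For adjacent $i,j$ put $\kappa=p^{|E_j\setminus E_i|}\in[\pi,q]$, and let $y_i$ be the indicator of $i\in I$. For $y_i+y_j=0,1,2$, the value of $\Phi_I(\{i,j\})$ is respectively
$$\log\frac{1-2\pi+\pi\kappa}{(1-\pi)^2},\qquad\log\frac{1-\kappa}{1-\pi},\qquad0.$$
So it equals $(\kappa-\pi)(\pi-y_i-y_j)$, with expected absolute error $O(\pi\kappa^2)$. By symmetry the pairs contribute
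$$\Lambda-2\Lambda\,e(\mathbf H)/\mu,\tag{4}$$
with total expected error $O(q\Delta_2)=o(1)$.

*Clusters of size at least 3 inside an $(r+1)$-set $W$.* Let $\Theta_W$ be their total contribution. It equals $\log Z_{\binom Wr}$ minus the terms for single cliques and pairs in $W$. The number $a$ of cliques present in $W$ is $0,1,2$ or $r+1$. Inclusion–exclusion, together with $\pi\le q^2$, gives the following.

| $a$ | $Z_{\binom Wr}$ | $\Theta_W$ |
|---|---|---|
| $0$ | $1-(r+1)\pi+\binom{r+1}2\pi q-s\pi p^r$ | $-s\pi p^r+O(\pi^2)$ |
| $1$ | $1-rq+(r-1)p^r$ | $(r-1)p^r+O(q^2)$ |
| $2$ | $1-p$ | $\log(1-p)+O(q)$ |
| $r+1$ | $1$ | $0$ |

We have $\Pr(a=1)=O(\pi)$ and $\Pr(a\ge2)=O(\pi q)$. Thus
$$\Theta_W=-s\pi p^r+(r-1)p^ra+\mathbf 1_{a=2}\log(1-p),$$
with expected absolute error $O(\pi q^2)$. Summing over $W$ gives
$$-s\mu_{r+1}+(r^2-1)\mu_{r+1}\,e(\mathbf H)/\mu+b(\mathbf H)\log(1-p),\tag{5}$$
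with total expected error $O(\mu\lambda q)=o(1)$.

Both $\Lambda$ and $\mu_{r+1}$ are $O(\mu\lambda)$. So replacing $e(\mathbf H)/\mu$ by 1 in (4) and (5) costs $O(\lambda\sqrt\mu)=o(1)$ in expectation. Since $r^2-1-s=\binom{r+1}2-1$, this proves (b).

**(c)** Let $b'$ count the pairs of cliques sharing $r-1$ vertices. Then $\mathbb Eb'=\binom{r+1}2\mu_{r+1}/p$ and $\mathbb E|b'-b(\mathbf H)|=O(\mu_{r+1})$. By the cluster estimates above,
$$\operatorname{Var}b'=O(\mathbb Eb'+\Delta_3+\Delta_4)=O(\mu_{r+1}/p+1).$$
If $p\mu_{r+1}\to0$, it follows that $b(\mathbf H)\log(1-p)=-\binom{r+1}2\mu_{r+1}+o(1)$ whp. ∎

## 4. Counting matchings: the upper bound

From now on $r\mid n$, $\nu=n/r$ and $\gamma\le0.004$. Let $e_1,e_2,\dots$ be independent uniform $r$-subsets of $[n]$. Let $\mathcal H_m$ be the multihypergraph with edges $e_1,\dots,e_m$, where parallel edges are distinguished. Whp the first $n^{1+\gamma}$ edges are distinct, so we may use this model for cases 1 and 2 of Theorem 3. Put
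$$d=d_m=m/\nu,\qquad m_0=\lceil0.99\nu\log n\rceil,\qquad m_1=\lceil2\nu\log n\rceil,\qquad m_2=n^{r+5}.$$
Then $n^3/(4r^2m^2)=n/(4d^2)$. For $m_0\le m\le m_2$,
$$\Sigma(n,m)=e^{O(1)}\frac{n!\,(m)_\nu}{\nu!\,n^n}=(d/e^{r-1})^\nu e^{O(n/\log n)}.\tag{6}$$
Let $M_j(H)$ be the number of matchings of $H$ with $\nu-j$ edges.

**Lemma 6.** *Whp, for all $m_0\le m\le n^{1+\gamma}$ and $0\le j\le\nu$,*
$$\log M_j(\mathcal H_m)\le\log\Sigma(n,m)-(1-o(1))\frac n{4d^2}+O(j\log n).$$

*Proof.* Let $\Pi=\prod_v\max\{\deg v,1\}$. Fill the $rm$ positions of $m$ ordered $r$-tuples with independent uniform vertices. Given the degrees, the probability that $n-rj$ specified positions hold distinct vertices is at most $\binom n{rj}\Pi/\binom{rm}{n-rj}$.

We obtain $\mathcal H_m$ by conditioning on no tuple repeating a vertex, an event of probability $e^{-O(d)}$. By (6),
$$\mathbb E\frac{M_j(\mathcal H_m)}\Pi\le e^{O(d)}n^{O(j)}\frac{\binom m\nu}{\binom{rm}n}=e^{O(d)}n^{O(j)}\,\Sigma(n,m)\frac{n^n}{(nd)_n}.$$
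By Markov's inequality, whp no ratio $M_j(\mathcal H_m)/\Pi$ exceeds $n^4$ times this bound. Also
$$\log\frac{n^n}{(nd)_n}=n\Big(-\log d+\frac1{2d}+\frac1{6d^2}+O(d^{-3}+n^{-1})\Big).$$

Each degree is $\mathrm{Bin}(m,1/\nu)$, and is below $d/2$ with probability at most $e^{-d/8}$. Expanding the logarithm to fourth order around $d$ gives
$$\mathbb E\log\Pi=n\Big(\log d-\frac1{2d}+\frac1{3d^2}-\frac3{4d^2}+O(d^{-5/2}+n^{-1})\Big).$$
One edge affects $\log\Pi$ by $O(1)$. By Azuma's inequality, whp $\log\Pi$ is within $n^{2/3}$ of its mean for all $m$ in the range. Since $\frac16+\frac13-\frac34=-\frac14$, the lemma follows. ∎

## 5. Counting matchings: the lower bound

We follow the edge-deletion strategy of [JKV, K1, K2]. Lemmas 8–11 are versions of Kahn's steps. We prove them in full because we need polynomially small failure probabilities in the presence of low-degree vertices. The main new step is the sharp variance bound in Proposition 12.

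For a hypergraph $J$, let $J-T$ denote deletion of the vertex set $T$. We set $M(J-T)=0$ if $T\not\subset V(J)$. If $J\subset\mathcal H_m$ and $M(J)>0$, the *marginal* $x_i=x_i(J)$ is the fraction of perfect matchings of $J$ using $e_i$. It is zero if $e_i$ is not an edge of $J$.

All estimates below are uniform in $m_0\le m\le m_2$. Put
$$\theta_j=(d/e^{r-1})^\nu\exp\big(-jn/\sqrt{\log n}\big),\qquad\delta=n^{-0.005}.$$
The ratio $\theta_{j+1}/\theta_j$ is smaller than every fixed power of $1/n$.

### 5.1 Low-degree vertices

Fix a small $\beta>0$. A vertex is *low* if its degree in $\mathcal H_{m_0}$ is at most $\beta\log n$, and *sensitive* if that degree is at most $2\beta\log n$. Two vertices are *near* if they are equal or share an edge of $\mathcal H_{m_1}$. Let $\mathcal R$ be the event that the following hold.

- **(R1)** $\mathcal H_{m_1}$ has all degrees in $[1,20\log n]$ and all codegrees at most 3.
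- **(R2)** There are at most $n^{0.03}$ sensitive vertices, and no vertex is near two of them.
- **(R3)** For $m_0\le m\le m_2$, all codegrees in $\mathcal H_m$ are at most $d/\sqrt{\log n}$, and every vertex that is not low has degree at least $\beta d/100$.
- **(R4)** Every $r$-set occurs $(1\pm n^{-2})m_2/N$ times in $\mathcal H_{m_2}$.

Then $\Pr(\mathcal R)=1-O(\delta^2)$. Indeed, (R1), (R3) and (R4) follow from binomial tail bounds. The degree bound in (R3) is automatic when $d\le100\log n$.

For (R2), take $\beta$ small enough that $j\in\{1,2\}$ given vertices are all sensitive with probability at most $n^{-0.98j}$, even ignoring two specified edges. The expected number of sensitive vertices is then at most $n^{0.02}$. The expected number of sensitive pairs joined by a path of at most two edges of $\mathcal H_{m_1}$ is $O(n^{-0.96}\log^2n)$.

For each low vertex, choose the first of $e_1,\dots,e_{m_1}$ that contains it, if there is one. Let $U$ be the union of the chosen edges. On $\mathcal R$ these edges are disjoint, they cover all low vertices, and $|U|\le rn^{0.03}$. If we *erase* some terms of the sequence, leaving the other indices unchanged, the same rule defines a set $U'$.

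**Lemma 7.** *Fix a sequence satisfying $\mathcal R$.*

1. *Erasing all edges containing a vertex $u$ gives $|U\triangle U'|\le2r$.*
2. *Erasing all edges containing $u$ or $v$ gives $U'=U$, unless $u$ or $v$ is among the $O(n^{0.04})$ vertices near a sensitive vertex.*
3. *Erasing $k=O(d)$ uniformly random terms among the first $m$ gives $U'=U$ with probability $1-O(n^{-0.9})$.*

*Proof.* In 1 and 2, every other vertex loses at most six edges of $\mathcal H_{m_1}$. So the chosen edge can change only for a sensitive vertex near $u$ or $v$, and (R2) applies.

In 3 we have $k/m=O(1/n)$. With probability $1-O(n^{-0.9})$, the erased edges of $\mathcal H_{m_1}$ are pairwise disjoint and contain no sensitive vertex. In that case $U'=U$. ∎

### 5.2 Bounding the marginals

The next proof is a random-order entropy argument, as in [CK, K1].

**Lemma 8.** *Assume (R3). If $J\subset\mathcal H_m$ has at least $n-n^{0.1}$ vertices and $M(J)\ge\theta_5$, then $\sum_{i\le m}|x_i-1/d|=o(n)$.*

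*Proof.* Let $\nu'=|V(J)|/r=\sum_ix_i$. Put $\varphi(z)=z\log z-z+1\ge0$ and $D=d^{-1}\sum_{i\le m}\varphi(dx_i)$. Then
$$\sum_ix_i\log(1/x_i)=\nu\log d-D+o(n).$$

Take a uniform perfect matching $\mathbf M$ of $J$, and give the vertices independent uniform labels in $[0,1]$. Visit the vertices in decreasing order of label. On reaching an uncovered vertex $v$, reveal its edge of $\mathbf M$, and call $v$ a *leader*. Let $a_v$ be the total marginal of the edges at $v$ that were wholly uncovered just before this step. Predict the revealed edge among those edges in proportion to its marginal. Gibbs' inequality gives
$$\log M(J)\le\sum_ix_i\log(1/x_i)+\mathbb E\sum_{v\text{ leader}}\log a_v.$$

Let $y_v\le1$ be the total marginal of the edges at $v$ that have two vertices in one edge of $\mathbf M$. Given $\mathbf M$ and the label $t$ of $v$, the vertex $v$ is a leader with probability $t^{r-1}$. Given also that it is a leader, the mean of $a_v$ is at most $t^{r(r-1)}+y_v$. Let $y$ be the average of $\mathbb Ey_v$ over $v\in V(J)$. Jensen's inequality and the substitution $z=t^r$ give
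$$D\le(r-1)\nu+\nu'\int_0^1\log(z^{r-1}+y)\,dz+o(n).\tag{7}$$
In particular $D=O(n)$.

Put $L=(\log n)^{1/4}$, and call $e_i$ heavy if $x_i>L/d$. The heavy edges have total marginal $h\le D/\log(L/e)=o(n)$. For a pair $ab$, let $x_{ab}\le1$ be the total marginal of the edges containing it, and let $h_{ab}$ be the heavy part. By (R3), $x_{ab}\le1/L+h_{ab}$. Hence
$$\nu'y\le\sum_{ab}x_{ab}^2\le\binom r2\Big(\frac{\nu'}L+h\Big)=o(n).$$
So $y=o(1)$, and (7) gives $D=o(n)$. The lemma follows, since $\varphi(z)/|z-1|$ is bounded away from zero outside any neighbourhood of 1. ∎

Call $J$ *admissible* if $J=\mathcal H_m-(U\cup S)$ for some $m_0\le m\le m_2$ and some $S$ with $|S|\le2r$.

**Lemma 9.** *For each $\varepsilon\in(0,1)$ there is $c\in(0,1)$ such that the following holds on $\mathcal R$, outside an event of probability $O(1/n)$. If $J$ is admissible and $M(J)\ge\theta_4$, then $M(J-T)\ge cM(J)/d$ for all but at most $\varepsilon N$ of the $r$-sets $T\subset[n]$.*

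*Proof.* Fix $m$ and $S$. Let $\kappa$ be a large constant, and put $k=\lceil\kappa d\rceil$, $\kappa'=10\kappa/\varepsilon$ and $c=e^{-2\kappa'}/2$. Erase $k$ random terms $f_1,\dots,f_k$ among the first $m$, obtaining $\mathcal H'_m$ and $U'$. Put $J'=\mathcal H'_m-(U'\cup S)$. Let $z$ be the $\lceil\varepsilon N\rceil$th smallest of the values $M(J'-T)$.

The sets $f_i$ are independent and uniform given $J'$. So, with probability at least $1-e^{-\varepsilon k/8}$,
$$M(J'-f_i)\le z\quad\text{for at least }\varepsilon k/2\text{ indices }i.\tag{8}$$

Now instead fix a sequence satisfying $\mathcal R$ and $M(J)\ge\theta_4$. We claim that, with probability at least $1/2$ over the erased indices,
$$U'=U,\quad\text{and}\quad M(J'-f_i)<cM(J)/d\ \text{ for fewer than }\varepsilon k/2\text{ indices }i.\tag{9}$$

By Lemma 8, $M(J-f_1)\ge M(J)/(2d)$ with probability $1-o(1)$. Suppose this holds, and remove the edges $f_2,\dots,f_k$ from $J-f_1$ one at a time. Let $\xi_l$ be the fraction of the current perfect matchings destroyed by removing $f_l$, with $\xi_l=0$ if none remain. Since $\mathbb E\xi_l\le\nu/(m-k)$, we have
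$$\Pr\Big(\sum_l\xi_l>\kappa'\Big)\le\varepsilon/10+o(1).$$

While the earlier fractions are each at most $1/2$ and sum to at most $\kappa'$, at least $cM(J)/d\ge\theta_5$ matchings remain. Lemma 8 then shows that only $o(n)$ marginals exceed $1/2$. The probability of removing such an edge at some such step is at most $k\cdot o(n)/(m-k)=o(1)$.

Thus at least $cM(J)/d$ matchings survive with probability at least $1-\varepsilon/5$. By symmetry, the same holds for each $f_i$ in place of $f_1$. Markov's inequality and Lemma 7(3) give (9).

Together, (8) and (9) give $z\ge cM(J)/d$ and $J'\subset J$ on the same vertex set. These imply the conclusion of the lemma. So the failure probability for this $m$ and $S$ is at most $2e^{-\varepsilon k/8}$. For large $\kappa$, a union bound over $m$ and $S$ completes the proof. ∎

**Lemma 10.** *There is $\varepsilon_0\in(0,1)$ such that the following holds on $\mathcal R$, outside an event of probability $O(1/n)$. Let $J$ be admissible, $u\in V(J)$ and $a\ge0$. If $M(J-T)\ge a$ for all but at most an $\varepsilon_0$-fraction of the $r$-sets $T\subset[n]$ containing $u$, then $M(J)\ge\beta ad/200$.*

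*Proof.* Fix $m$ and $u$. Condition on which terms of the sequence contain $u$, and on all the other terms. This determines the set $U'$ of Lemma 7(1). For each $W\not\ni u$, it also determines the function $T\mapsto M((\mathcal H_m-W)-T)$ on $r$-sets containing $u$. Let $z_W$ be the largest number such that at most an $\varepsilon_0$-fraction of the values of this function are below $z_W$.

The edges at $u$ are still independent and uniform. If $\deg u\ge\beta\log n$ and $\varepsilon_0<1/4$, the probability that at least half of them have value below $z_W$ is at most $(2\sqrt{\varepsilon_0})^{\beta\log n}$. For small $\varepsilon_0$, we may take a union bound over $m$, $u$ and the $O(n^{4r})$ sets $W$ with $|W\triangle U'|\le4r$.

On $\mathcal R$, these sets include $W=U\cup S$. Moreover $u\in V(J)$ is not low. Using (R3),
$$M(J)=\sum_{i\le m:\,u\in e_i}M(J-e_i)\ge\tfrac12z_W\deg u\ge\beta ad/200.\qquad∎$$

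We apply Lemma 9 with $\varepsilon=(\varepsilon_0/r)^2$.

**Lemma 11.** *There is a constant $C$ with the following property. Assume $\mathcal R$ and the conclusions of Lemmas 9 and 10. If $J=\mathcal H_m-(U\cup S_0)$ with $|S_0|\le r$ and $M(J)\ge\theta_3$, then all marginals of $J$ are at most $C/d$.*

*Proof.* Suppose that $S$ is an $r$-set with $M(J-S)\ge\theta_4$, and let $u\in S$. Apply Lemma 9 to $J-S$. For all but $\sqrt\varepsilon\,n$ vertices $v$, all but a $\sqrt\varepsilon$-fraction of the $r$-sets $T\ni v$ satisfy
$$M(J-S-T)\ge cM(J-S)/d.$$
Such a vertex $v$ lies in $V(J)\setminus S$. Put $S'=S-u+v$. Each such $T$ gives a distinct set $T'=T-v+u$ containing $u$, with $S'\cup T'=S\cup T$. Lemma 10, applied to $J-S'$ at $u$, yields
$$M(J-S')\ge c'M(J-S),\qquad c'=\beta c/200.$$

Start from an $r$-set $S^*$ maximising $M(J-S^*)$. Then $M(J-S^*)\ge M(J)/m$, so we can exchange its $r$ vertices in turn while staying above $\theta_4$. This shows that at least $(1-\sqrt\varepsilon)^rn^r/r!\ge(1-\varepsilon_0)N$ sets $T$ satisfy $M(J-T)\ge c'^rM(J-S^*)$.

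By averaging, some $u\in V(J)$ satisfies the hypothesis of Lemma 10 with $a=c'^rM(J-S^*)$. Hence $M(J-S^*)=O(M(J)/d)$. ∎

### 5.3 The deletion martingale

Fix a set $W$ with $|W|\le rn^{0.03}$ and $|W|$ divisible by $r$. If $\mathcal H_m-W$ has a perfect matching, its marginals have mean $\bar x=(n-|W|)/(rm)$. Put
$$V_m(W)=\frac1m\sum_{i\le m}(x_i-\bar x)^2.$$
Passing from $m$ to $m-1$ multiplies $M(\mathcal H_m-W)$ by $1-x_m$, and multiplies its expectation by $1-\bar x$. Define
$$\zeta_m=\log\frac{1-x_m}{1-\bar x}$$
if $\mathcal H_m-W$ has a perfect matching and all its marginals are at most $C/d$. Otherwise put $\zeta_m=0$.

Given the multiset $\mathcal H_m$ and the later terms, $e_m$ is a uniform edge of $\mathcal H_m$. So in the first case the conditional mean of $\zeta_m$ is $-(\frac12+O(1/d))V_m(W)$. Also $\zeta_m=O(1/d)$ and $\sum_{m\ge m_0}d_m^{-2}=O(n/\log n)$.

Apply Azuma's inequality, with a union bound over $m$ and over **all** such sets $W$. With probability $1-O(1/n)$, every sum $\sum_{m<i\le m_2}\zeta_i$ is within $n^{2/3}$ of the sum of its conditional means. This union bound lets us take $W$ to be the random set $U$.

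Let $\mathcal G$ be the intersection of this event, $\mathcal R$, and the conclusions of Lemmas 9 and 10. Then $\Pr(\mathcal G)=1-O(\delta^2)$. Put $V_m=V_m(U)$ on $\mathcal G$ and $V_m=0$ otherwise, and let
$$L_m=\frac12\sum_{m<i\le m_2}V_i.$$
We claim that on $\mathcal G$, for all $m_0\le m\le m_2$, we have $M(\mathcal H_m-U)\ge\theta_1$ and
$$\log M(\mathcal H_m-U)=\log\Sigma(n,m)-(1+o(1))L_m+O(n^{2/3}).\tag{10}$$

For fixed $W$ we have $\mathbb EM(\mathcal H_m-W)=\Sigma(n,m)e^{O(1+|W|\log n)}$. By (R4), $M(\mathcal H_{m_2}-W)$ is $1+o(1)$ times its expectation. Now use downward induction on $m$. If the claim holds at all times above $m$, Lemma 11 bounds the marginals at those times, and summing the $\zeta_i$ gives (10). Moreover $V_i\le C^2/d_i^2$, so $L_m=O(n/\log n)$. Then (6) gives $M(\mathcal H_m-U)\ge\theta_1$.

### 5.4 The sharp variance bound

**Proposition 12.** $\mathbb EV_m\le(r+o(1))d^{-3}+O(\delta d^{-2})$.

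*Proof.* Let $J=\mathcal H_m-U$. For $r$-sets $S,T$ put
$$w(S)=M(J-S)+\theta_2,\qquad\rho(S,T)=\frac{w(S)-w(T)}{w(S)+w(T)}=\tanh\Big(\frac12\log\frac{w(S)}{w(T)}\Big).$$
Then $|\rho|\le1$, and $|\rho|$ satisfies the triangle inequality. Norms below are taken over all the randomness.

**Step 1: exchanging one vertex.** Choose distinct uniform vertices $u,v$, and a uniform $(r-1)$-set $B$ avoiding them. Put $\rho_1=\rho(B+u,B+v)$. Let $U'$ result from erasing all edges meeting $\{u,v\}$. By Lemma 7(2), $\Pr(U'\ne U)=O(\delta^2)$. Let $\rho_1'$ be $\rho_1$ computed with $U'$ in place of $U$.

For each $i\le m$ such that $e_i$ contains exactly one of $u,v$, put
$$f_i=M\big((\mathcal H_m-U')-B-(e_i\cup\{u,v\})\big),$$
read as zero if the three deleted sets are not disjoint. Then
$$M(\mathcal H_m-U'-B-u)=\sum_{i:\,v\in e_i}f_i,\qquad M(\mathcal H_m-U'-B-v)=\sum_{i:\,u\in e_i}f_i.$$

Condition on everything except which of $u,v$ lies in each of these edges. Those choices are independent fair coins, and they affect neither $U'$ nor the $f_i$. So $\rho_1'$ is a sum with independent random signs, and
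$$\mathbb E\rho_1'^2=\mathbb EQ,\qquad\mathbb E\rho_1'^4\le3\,\mathbb EQ^2,\qquad\text{where }Q=\frac{\sum f_i^2}{(\sum f_i+2\theta_2)^2}\le1.$$

Define $h(S,v)=\sum_{i:\,v\in e_i}x_i(J-S)^2$ if $\mathcal G$ holds and $M(J-S)\ge\theta_3$. Otherwise put $h(S,v)=0$. Lemma 11 gives $h\le C/d$. By Lemmas 8 and 11, the average of $h(S,v)$ over $v\notin S$ is at most
$$\frac r{n-r}\Big(\frac\nu d+\frac Cd\,o(n)\Big)=\frac{1+o(1)}d.$$
On $\mathcal G\cap\{U'=U\}$ we have
$$Q\le\Big(\frac{1+\rho_1}2\Big)^2h(B+u,v)+\Big(\frac{1-\rho_1}2\Big)^2h(B+v,u)+\Big(\frac{\theta_3}{\theta_2}\Big)^2.$$
This first gives $\mathbb E\rho_1^4=O(d^{-2}+\delta^2)$, so $\mathbb E|\rho_1|=o(1)$. Using the same inequality again,
$$\mathbb E\rho_1^2\le\frac{1+o(1)}{2d}+O(\delta^2).\tag{11}$$

**Step 2: independent sets of vertices.** Let $S,T,S_0$ be independent uniform elements of $[n]^r$. Let $S^{(i)}$ be $S$ with its $i$th coordinate resampled. Put $w=\theta_2$ on tuples with a repeated vertex. Coincidences among the vertices have probability $O(1/n)$, so the bounds of Step 1 hold for $\rho(S,S^{(i)})$. The triangle inequality gives
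$$\|\rho(S,T)\|_4^2=O(1/d+\delta).\tag{12}$$

Put $g(S)=\rho(S,S_0)$. The subtraction formula for $\tanh$ reads
$$g(S)-g(T)=\rho(S,T)\big(1-g(S)g(T)\big).$$
By (12) and Cauchy–Schwarz, $g(S)-g(T)$ differs from $\rho(S,T)$ by $O(1/d+\delta)$ in $L^2$. The same holds with $S^{(i)}$ in place of $T$. The Efron–Stein inequality, applied given the edge sequence and $S_0$, gives
$$\mathbb E\big(g(S)-g(T)\big)^2\le\sum_{i=1}^r\mathbb E\big(g(S)-g(S^{(i)})\big)^2.$$
With (11), this yields
$$\|\rho(S,T)\|_2\le\sqrt{\frac{r+o(1)}{2d}}+O(\delta).\tag{13}$$
The bounds (12) and (13) therefore hold for independent uniform $r$-sets too.

**Step 3: edges.** Choose distinct uniform indices $i,j\le m$, and put $\rho_2=\rho(e_i,e_j)$. Resample the $i$th and $j$th terms, and mark the resulting objects with tildes. The new sequence has the original distribution and is independent of $(i,j,e_i,e_j)$. By Lemma 7(3), with probability $1-O(\delta^2)$ both sequences satisfy $\mathcal G$ and $\tilde U=U$.

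In that case $\tilde w(S)\ge(1-O(1/d))w(S)$ for every $S$. If $M(J-S)\ge\theta_3$, this follows from Lemma 11. Otherwise it follows from $w(S)\le\theta_2+\theta_3$. The same inequality holds with the two sequences exchanged. Hence $\rho_2=\tilde\rho(e_i,e_j)+O(1/d)$, and so $\rho_2$ also satisfies (12) and (13).

Finally, on $\mathcal G$ we have
$$d(x_i-x_j)=\sigma\rho_2,\qquad\text{where }\sigma=d\big(x_i+x_j+2\theta_2/M(J)\big).$$
Set $\sigma=2$ off $\mathcal G$. By Lemmas 8 and 11, $\sigma$ is bounded and tends to 2 in probability. Also $V_m$ is at most half the average of $(x_i-x_j)^2$ over $i\ne j$. By Cauchy–Schwarz,
$$d^2\,\mathbb EV_m\le2\|\rho_2\|_2^2+o(1)\|\rho_2\|_4^2\le\frac{r+o(1)}d+O(\delta).\qquad∎$$

## 6. Proof of Theorem 3

Let $m_0\le m\le n^{1+\gamma}$, so that $\delta d=o(1)$. Summing Proposition 12 gives
$$\mathbb EL_m\le(1+o(1))\frac{r\nu^3}{4m^2}+O(\delta n/d)=(1+o(1))\frac n{4d^2}.$$
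On the other hand, $M(\mathcal H_m-U)\le M_{|U|/r}(\mathcal H_m)$ on $\mathcal R$. So Lemma 6 and (10) give $L_m\ge(1-o(1))n/(4d^2)$ whp. Since $L_m\ge0$, these two facts imply
$$L_m=(1+o(1))\frac n{4d^2}\quad\text{whp}.\tag{14}$$

**Case 1.** If $m<m_0$, then whp there is an isolated vertex. Let $m\ge m_0$. If $\mathcal R$ holds and $\mathcal H_m$ has no isolated vertex, then the disjoint edges defining $U$ lie in $\mathcal H_m$. Thus $M(\mathcal H_m)\ge M(\mathcal H_m-U)$. The lower bound follows from (10) and (14), and the upper bound from Lemma 6.

**Case 2.** Whp the hitting time $\tau$ lies between $m_-$ and $m_+$, where $m_\pm=\lceil\nu(\log n\pm\log\log n)\rceil$. Lemma 6 and (10) hold simultaneously for all $m$ in this range, and $L_\tau\le L_{m_-}$. Apply (14) at $m_-$ and argue as in case 1.

**Case 3.** We use the coupling theorem of Riordan [R] and Heckel [H], in the form stated in [HKMP, §1]:

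> For $r\ge3$ there are $\varepsilon,\eta>0$ such that, for $p\le n^{-2/r+\varepsilon}$, the binomial random $r$-uniform hypergraph $H'$ with edge probability $(1-n^{-\eta})\pi$ can be coupled with $G(n,p)$ so that $H'\subset\mathbf H$ whp.

Put $\eta'=\min\{\eta,1/3\}$. Take $\gamma<\eta'/3$ small enough for this theorem and case 1 to apply, and for $\lambda=n^{-\Omega(1)}$ to hold, with $\lambda$ as in Section 3.

Passing to a subsequence, assume that $r\mu/n-\log n\to t\in[-\infty,\infty]$. Suppose first that $t$ is finite. For fixed $k$, the Harris and Janson inequalities show that $k$ given vertices are all isolated in $\mathbf H$ with probability $\exp(-kr\mu/n+o(1))$. Here the overlap term in Janson's inequality is $O(\lambda\log n)=o(1)$. The same estimate holds directly in $H'$. By the method of moments, each hypergraph has no isolated vertex with probability tending to $\exp(-e^{-t})$. Monotonicity extends this to $t=\pm\infty$.

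Since $H'\subset\mathbf H$ whp, it follows that whp either both hypergraphs have an isolated vertex or neither does. We may assume $t>-\infty$.

By Chebyshev's inequality, whp both $m'=e(H')$ and $e(\mathbf H)$ equal $m(1+O(n^{-\eta'}))$. In that case $m'\ge m_0$ and
$$\log\Sigma(n,m')-\log\Sigma(n,m)=O(n^{1-\eta'})=o(n/d^2).$$
Given $m'$, the hypergraph $H'$ is distributed as $H_r(n,m')$. So case 1 and $M(\mathbf H)\ge M(H')$ give the lower bound.

For the upper bound, put $j_0=e(\mathbf H)-m'=O(n^{1+\gamma-\eta'})$. Classifying the perfect matchings of $\mathbf H$ by their edges outside $H'$ gives
$$M(\mathbf H)\le2^{j_0}\max_{j\le j_0}M_j(H').$$
Since $j_0\log n=o(n/d^2)$, Lemma 6 completes the proof. ∎
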